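# Superpolynomial Lifetime of Density Stripes in Two-Dimensional Quasi-Periodic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The survival of a striped density wave in a separable quasi-periodic potential is a central piece of evidence for many-body localization (MBL) in two dimensions. Existing proofs of slow dynamics do not cover this potential, because every plaquette is exactly resonant. Here, we prove that at large disorder $\Lambda=\Delta/J$ the stripes of the Fermi-Hubbard model nevertheless survive for $\exp(c\ln^2\Lambda/\ln\ln\Lambda)$ tunneling times, at any interaction strength and for almost all incommensurabilities. The bound holds for every initial state if the stripes are shorter than $\Lambda^{1-\eta}$, or at any system size if the potential along the stripes is weaker by a power of $\Lambda$. In the infinite isotropic plane it holds once a vanishing fraction of the sites is initially left empty. We also construct states in which the stripes survive while a second density wave relaxes completely, on the timescale $\Lambda^6/|U|$. A frozen stripe imbalance therefore does not imply frozen site occupations.

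***Introduction:*** An isolated many-body system usually loses all local memory of its initial state. Strong disorder may prevent this through MBL [1]. In two dimensions, rare weakly disordered regions are expected to destabilize MBL [2], but it has been argued that quasi-periodic systems, which lack such regions, escape this instability [3].

Bordia *et al.* [4] prepared stripes of fermions in a potential made of one cosine along each lattice axis. Above $\Delta\approx9J$ they found negligible intrinsic relaxation between 10 and 100 tunneling times, and interpreted this as a possible MBL phase. Hur *et al.* [5] reached 1500 tunneling times with bosons on up to $24\times24$ sites, and simulations of hard-core bosons reach about 100 tunneling times on $16\times5$ sites [6].

Rigorous results concern other potentials. De Roeck *et al.* [7] proved a memory time $\exp(c\ln^{2-\epsilon}\Lambda)$ for random chains. McDonough, Lemm and Lucas [8] proved slow spreading of correlations in any dimension. For a cosine with a generic wave vector, their timescale is $\exp(c\ln^{3/2}\Lambda)$ in one dimension and $\exp(c\ln^{4/3}\Lambda)$ in two. Both works require local rearrangements to be off resonance in most places. This fails everywhere in a separable potential, where the two diagonals of any lattice rectangle have the same total energy. Ref. [4] lists these plaquette resonances among its open questions.

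In this work, we prove a lifetime longer than any power of $\Lambda$ for the Hamiltonian and observable of Ref. [4]. We keep the plaquette resonances in the effective dynamics and use the charges that they conserve.

**Model and Observable:** We consider spin-1/2 fermions on the sites $\mathbf r=(m,n,l)$ of an open box of volume $V=L_xL_yL_z$, with $H=H_0+T$ and

$$
\begin{aligned}
H_0&=\sum_{\mathbf r}\big[\Delta\cos(2\pi\beta_xm+\phi_x)+\Delta_y\cos(2\pi\beta_yn+\phi_y)\big]\hat n_{\mathbf r}+U\sum_{\mathbf r}\hat n_{\mathbf r\uparrow}\hat n_{\mathbf r\downarrow},\\
T&=-J\sum_{\langle\mathbf r,\mathbf r'\rangle,\sigma}\big(\hat c^\dagger_{\mathbf r\sigma}\hat c_{\mathbf r'\sigma}+\text{h.c.}\big).
\end{aligned}\tag{1}
$$

Here $0\le\Delta_y\le\Delta$, $\hbar=1$ and $\tau=1/J$. The *isotropic plane*, $\Delta_y=\Delta$ and $L_z=1$, is the model of Ref. [4]. We call a more general $T$ *admissible* if it is a sum of Hermitian, number-conserving terms of norm at most $10J$, one on each unit cube. The hopping in Eq. (1) is admissible.

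Let $\hat N_m$ count the atoms in column $m$, that is, with first coordinate $m$. For $\mathcal N$ atoms, the imbalance is

$$\mathcal I(t)=\mathcal N^{-1}\sum_m(-1)^m\langle\hat N_m(t)\rangle .$$

Our results hold up to the time

$$t_*=\tau\exp\!\Big(c\,\frac{\ln^2\Lambda}{\ln\ln\Lambda}\Big).\tag{2}$$

Unless stated otherwise, the positive constants $c,C$ and the meaning of "large $\Lambda$" depend only on the incommensurabilities and on the exponent $\eta$ below. All proofs are in the Supporting Material.

**Identifying the Conserved Charges:** A plaquette resonance is a ring exchange, which conserves the atom number in each row and column [9,10]. The stripes are therefore affected only by *accidental* resonances, which we show to be rare up to order $\ln\Lambda/\ln\ln\Lambda$ in perturbation theory.

**Theorem 1.** *Fix $0<\eta<1$. For almost every $\beta_x$ and large $\Lambda$, suppose that*

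$$\text{(a) }L_y\le\Lambda^{1-\eta}\qquad\text{or}\qquad\text{(b) }\Delta_y\le\Lambda^{-\eta}\Delta .$$

*Then, for every admissible $T$,*

$$\frac1V\sum_m\|\hat N_m(t)-\hat N_m\|\le C\Lambda^{-\eta/10}\qquad\text{for all }|t|\le t_*.\tag{3}$$

*This holds for all $\phi_x$ outside a set of relative measure at most $\Lambda^{-\eta/10}$. It holds for every $\phi_x$ once $L_x$ exceeds a length depending only on $\beta_x,\eta,\Lambda$. The constants are independent of $U$, $\beta_y$, $\phi_y$ and the system size.*

Since Eq. (3) is an operator bound, *every* initial state obeys

$$|\mathcal I(t)-\mathcal I(0)|\le C(V/\mathcal N)\Lambda^{-\eta/10}.$$

This includes the ideal stripe state of Ref. [4], which has $V/\mathcal N=2$, with any spin configuration.

Case (a) allows arbitrarily many stripes and arbitrarily many coupled planes. Case (b) has no size restriction. It contains coupled identical chains ($\Delta_y=0$), whose imbalance has been found to decay [11]. At strong disorder, that decay is thus slower than any power of $\Lambda$, even when the transverse hopping equals $J$.

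The proof also applies to hard-core bosons. Moreover, it gives a lifetime beyond every power of $\Lambda$ whenever $e^{2\pi i\beta_x}$ is transcendental. By the Gelfond-Schneider theorem, this includes the golden mean.

**Role of the Stripe Length:** In the isotropic plane, a hop along $y$ can supply the energy for a hop along $x$. For a typical column, such a match occurs about once in $\Lambda$ rows. This sets the exponent in condition (a), which is optimal within the class of admissible Hamiltonians.

**Proposition.** *Take the isotropic plane with $U=0$ and $L_x=L_y=L\ge\Lambda^{1+\eta}$. For almost all $(\beta_x,\beta_y)$, all phases and large $\Lambda$, there are an admissible $T$ and a product state with $\mathcal N\ge V/2$ for which $\mathcal I$ changes by at least $c$ within the time $2L\tau$.*

The $T$ in this example is specially constructed. It shows that a result for the infinite isotropic plane needs further information about the hopping or the initial state.

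**Infinite Planes and Empty Lanes:** A small change of the initial state is enough. We tile the plane with $\ell\times\ell$ cells. A state has *empty lanes* if the outer $w$ layers of sites of every cell are unoccupied. We choose

$$\ell=\lfloor\Lambda^{1/1000}\rfloor,\qquad w=\lceil\sqrt\ell\,\rceil,$$

so that the lanes contain a vanishing fraction of the sites. The state is otherwise arbitrary, and the Hamiltonian is unchanged.

**Theorem 2.** *Take Eq. (1) on an isotropic plane made of any number of cells. For almost all $(\beta_x,\beta_y)$, large $\Lambda$, all phases, all $U$, and every initial state with empty lanes,*

$$|\mathcal I(t)-\mathcal I(0)|\le C\,\frac{V}{\mathcal N}\,\ell^{-1/2}\qquad\text{for all }|t|\le t_*.\tag{4}$$

*During this time, the mean atom number of each cell changes by at most $\ell^2/\Lambda$.*

Inert regions that block constrained dynamics are known from models with exact conservation laws [10,12]. Here, accidental resonances break the conservation laws at a finite density, and a single breached lane could start an avalanche. We exclude this with a bound on the number of resonances that holds in *every* cell of the infinite lattice.

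**Interaction Effects within the Stripes:** To see whether the atoms stay on their sites, we consider a second density wave,

$$\mathcal I'(t)=\mathcal N^{-1}\sum_{\mathbf r}(-1)^n\cos(\pi m/2)\,\langle\hat n_{\mathbf r}(t)\rangle .$$

With $f_j=\cos(2\pi\beta_xj+\phi)$ and $g_j=\cos(2\pi\beta_yj+\phi')$, define

$$\Omega(\phi,\phi')=8\,\frac{(f_0-f_1)^2+(f_1-f_2)^2+(f_0-f_2)^2}{\big[(f_0-f_1)(f_1-f_2)(f_0-f_2)(g_0-g_1)\big]^2}.\tag{5}$$

**Theorem 3.** *Fix $U/J\ne0$. Among the states of Theorem 2 there are dilute ones, with density bounded below independently of $\Lambda$ and with $\mathcal I(0)=\mathcal I'(0)=1$, such that for every $s\ge0$*

$$\mathcal I'\!\left(\frac{s\Lambda^6}{|U|}\right)\longrightarrow\Phi(s)=\int\frac{d\phi\,d\phi'}{(2\pi)^2}\cos\big[s\,\Omega(\phi,\phi')\big].\tag{6}$$

*Here $L_x,L_y\to\infty$ first, and then $\Lambda\to\infty$. Furthermore, $\Phi(s)\to0$ as $s\to\infty$.*

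In these states $\mathcal I$ stays close to one until $t_*$, while $\mathcal I'$ is erased at a polynomial time. The mechanism is ring exchange within spin singlets, at a frequency that varies from pair to pair. Related two-particle dynamics in this potential was studied numerically in Ref. [13].

**Conclusion:** We have proved a superpolynomial lifetime for the stripe plateau of the two-dimensional Aubry-André-Hubbard model, although its potential is resonant on every plaquette. The plateau is protected by column charges and can coexist with the complete relaxation of another density pattern. Tests of MBL in separable potentials should therefore include patterns modulated along both axes.

The results are asymptotic. The constants do not reach $\Delta\approx9J$, and we make no claim about infinite times. The infinite isotropic plane *without* lanes also remains open. The Proposition suggests, but does not prove, that its stripes relax in polynomial time.

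**References**

[1] D. M. Basko, I. L. Aleiner and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).

[2] W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017).

[3] U. Agrawal, R. Vasseur and S. Gopalakrishnan, Phys. Rev. B **106**, 094206 (2022); P. J. D. Crowley and A. Chandran, *ibid.* **106**, 184208 (2022).

[4] P. Bordia *et al.*, Phys. Rev. X **7**, 041047 (2017), arXiv:1704.03063.

[5] J. Hur *et al.*, arXiv:2508.20699.

[6] A. Štrkalj, E. V. H. Doggen and C. Castelnovo, Phys. Rev. B **106**, 184209 (2022).

[7] W. De Roeck, F. Huveneers, B. Meeus and O. A. Prośniak, arXiv:2308.08462.

[8] B. T. McDonough, M. Lemm and A. Lucas, arXiv:2510.11831.

[9] A. Paramekanti, L. Balents and M. P. A. Fisher, Phys. Rev. B **66**, 054526 (2002).

[10] A. Khudorozhkov, A. Tiwari, C. Chamon and T. Neupert, arXiv:2107.09690.

[11] P. Bordia *et al.*, arXiv:1509.00478; P. Prelovšek, arXiv:1606.04700.

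[12] V. Khemani, M. Hermele and R. Nandkishore, Phys. Rev. B **101**, 174204 (2020).

[13] K. M. Frahm and D. L. Shepelyansky, arXiv:1510.01104.

[14] D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[15] K. Mahler, Michigan Math. J. **11**, 257 (1964).

[16] E. Breuillard and P. P. Varjú, Ann. Probab. **47**, 2582 (2019).

[17] E. Bombieri and J. Pila, Duke Math. J. **59**, 337 (1989).

[18] W. M. Lawton, J. Number Theory **16**, 356 (1983).

[19] B. Nachtergaele, R. Sims and A. Young, Contemp. Math. **717**, 93 (2018).

[20] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, 1974), Ch. 2.

[21] C. Albanese, M. Christandl, N. Datta and A. Ekert, Phys. Rev. Lett. **93**, 230502 (2004).

# SUPPORTING MATERIAL

## Perturbative Analysis

**Moves:** A *move* $E$ on a nonempty set of sites $X$ is a product of one factor $\hat c^\dagger$, $\hat c$, $\hat n$ or $1-\hat n$ for each of the $2|X|$ modes, with equally many $\hat c^\dagger$ and $\hat c$. Moves have norm one and span the number-conserving operators on $X$. They commute when their sets are disjoint. The product of two moves is either zero or, up to a sign, a move on the union.

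If $E$ changes the occupations by $q_{\mathbf r}$ and the number of doubly occupied sites by $\nu$, then $[H_0,E]=\omega_EE$, where

$$\omega_E=\sum_{\mathbf r}q_{\mathbf r}\big[\Delta\cos(2\pi\beta_xm+\phi_x)+\Delta_y\cos(2\pi\beta_yn+\phi_y)\big]+U\nu .$$

A move has *order $j$* if $|X|\le8j$ and $X$ has diameter at most $j$ in the maximum norm. For an expansion $B=\sum b_EE$, set

$$\|B\|_{\rm loc}=\max_{\mathbf r}\sum_{E:\,X\ni\mathbf r}|b_E| .$$

We evaluate commutators term by term and omit pairs with disjoint sets. If $B$ and $B'$ have orders $i$ and $j$, their commutator has order $i+j$. Counting overlapping pairs gives

$$\|[B,B']\|_{\rm loc}\le16(i+j)\|B\|_{\rm loc}\|B'\|_{\rm loc}.\tag{S1}$$

An admissible $T$ has order one and $\|T\|_{\rm loc}\le C_1J$, with $C_1$ an absolute constant.

**Normal Form:** Fix an order $k\ge1$ and a width $\delta>0$, and call a move *resonant* if $|\omega_E|\le\delta$. We use a Schrieffer-Wolff transformation as in Refs. [7,8,14], retaining all resonant moves.

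**Lemma 1.** *If $\theta=800kC_1J/\delta\le1/2$, there is an anti-Hermitian $A$ with*

$$e^AHe^{-A}=H_0+D+\sum_{j>k}F_j .$$

*Here $D$ consists of resonant moves of order $k$, and $F_j$ has order $j$ with $\|F_j\|_{\rm loc}\le\delta\theta^j$. Moreover,*

$$e^{\pm A}\hat n_{\mathbf r}e^{\mp A}=\hat n_{\mathbf r}+\sum_{j\ge1}\hat n^\pm_{\mathbf r,j},\qquad\|\hat n^\pm_{\mathbf r,j}\|\le\theta^j,\tag{S2}$$

*where $\hat n^\pm_{\mathbf r,j}$ is Hermitian and annihilates every state with no atoms within distance $j$ of $\mathbf r$.*

*Proof.* Write $A=\sum_{j=1}^kA_j$, with $A_j$ of order $j$, and expand

$$e^AHe^{-A}=H_0+\sum_{p\ge0}\frac{\mathrm{ad}_A^p\,T}{p!}+\sum_{p\ge0}\frac{\mathrm{ad}_A^p\,[A,H_0]}{(p+1)!}.$$

Let $F_j=\sum b_EE$ collect the terms of total order $j$ other than $[A_j,H_0]$. It involves only $A_i$ with $i<j$, and $F_1=T$. For $j\le k$, define

$$A_j=\sum_{|\omega_E|>\delta}b_EE/\omega_E .$$

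This operator is anti-Hermitian, and $[A_j,H_0]$ cancels the nonresonant part of $F_j$.

Put $x_j=\|F_j\|_{\rm loc}/\delta$. Then $\|A_j\|_{\rm loc}\le x_j$ and $\|[A_j,H_0]\|_{\rm loc}\le\delta x_j$. For $j\ge2$, Eq. (S1) gives

$$x_j\le2\sum_{p\ge1}\frac{(16j)^p}{p!}\sum_{\substack{i_0+\dots+i_p=j\\1\le i_0,\dots,i_p\le k}}x_{i_0}\cdots x_{i_p}.$$

Let $\gamma=1/(400k)$, and suppose that $x_i\le\gamma(\theta/2)^i/i^2$ for the indices on the right. This is true for $i=1$. Repeated use of $\sum_{i+i'=j}(ii')^{-2}\le8/j^2$ yields

$$x_j\le2\big(e^{128\gamma j}-1\big)\,\gamma(\theta/2)^j/j^2 .$$

For $j\le k$ the prefactor is at most $2(e^{0.32}-1)<1$, which closes the induction. For $j>k$ the same inequality gives $x_j\le\theta^j$.

The operator $\hat n_{\mathbf r}$ is a sum of moves on $\{\mathbf r\}$ with total weight 4. The same count bounds its correction of order $j$ by $\frac12(e^{128\gamma j}-1)(\theta/2)^j\le\theta^j$. That correction is a sum of commutators of number-conserving operators supported within distance $j$ of $\mathbf r$. On states where this region is empty, such operators act as scalars, so the commutators vanish. ∎

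**Good Cuts:** Let $\hat N_{>m}=\sum_{m'>m}\hat N_{m'}$. The cut $m$ is *good* if every resonant move of order $k$ in the box commutes with $\hat N_{>m}$, and *bad* otherwise. This definition does not involve $T$.

For a good cut, $\hat N_{>m}$ commutes with $H_0+D$. A move of order $j$ that changes $\hat N_{>m}$ has a site in columns $m+1,\dots,m+j$ and transfers at most $16j$ atoms. Hence $\widetilde N_{>m}=e^{-A}\hat N_{>m}e^A$ obeys

$$\|[H,\widetilde N_{>m}]\|\le L_yL_z\sum_{j>k}16j^2\delta\theta^j\le CL_yL_zk^2\delta\theta^k.\tag{S3}$$

For a column between two good cuts, we apply this to $\hat N_m=\hat N_{>m-1}-\hat N_{>m}$. By Eq. (S2), the dressing changes $\hat N_m$ by at most $2\theta L_yL_z$. For all other columns we use $\|\hat N_m(t)-\hat N_m\|\le2L_yL_z$. If there are $bL_x$ bad cuts, then

$$\frac1V\sum_m\|\hat N_m(t)-\hat N_m\|\le4b+C\big(\theta+k^2\delta\theta^k|t|\big).\tag{S4}$$

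## Counting of Resonances

**Resonance Condition:** Let $z=e^{2\pi i\beta_x}$ and $v=e^{2\pi i\beta_y}$. Let $\mathcal Q_k$ be the set of nonzero integer polynomials of degree at most $2k$ whose coefficients have absolute sum at most $16k$. Its size is at most $2^{2k+1}\binom{18k+1}{2k+1}\le C^k$.

Suppose a move makes the cut $m$ bad, and let $n$ be its lowest row. Its changes of the column charges, counted from column $m-k$, are the coefficients of some $Q\in\mathcal Q_k$. Its changes of the row charges, counted from row $n$, define $P\in\mathcal Q_k\cup\{0\}$. Therefore

$$\Big|\Delta\,\mathrm{Re}\big[e^{i\phi_x}z^{m-k}Q(z)\big]+\Delta_y\,\mathrm{Re}\big[e^{i\phi_y}v^nP(v)\big]+U\nu\Big|\le\delta,\qquad|\nu|\le8k.\tag{S5}$$

Ring exchanges leave all column charges unchanged, so they never make a cut bad.

**Small Denominators:** We bound $Q(z)$ from below through Mahler's root separation [15], which is used in a related way in Ref. [16].

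**Lemma 2.** *For almost every $z$ on the unit circle and all large $k$, every $Q\in\mathcal Q_k$ satisfies $|Q(z)|\ge(16k)^{-28k}$.*

*Proof.* The Mahler measure of an integer polynomial $G=a\prod_{i=1}^d(x-\alpha_i)$ is $M=|a|\prod_i\max(1,|\alpha_i|)$. It is multiplicative, at least one, and at most the absolute sum of the coefficients. If the roots are distinct, then

$$|\alpha_i-\alpha_j|\ge(dM)^{-d}\quad(i\ne j),\qquad|G'(\alpha_i)|\ge(dM)^{-d}.\tag{S6}$$

The first inequality follows from Mahler's bound $|\alpha_i-\alpha_j|>\sqrt3\,d^{-(d+2)/2}M^{1-d}$. The second is trivial for $d=1$. For $d\ge2$, the discriminant is a nonzero integer, so

$$1\le|G'(\alpha_1)|\;|a|^{d-2}\prod_{1<i<j}|\alpha_i-\alpha_j|\le|G'(\alpha_1)|\,d^{d/2}M^{d-2}$$

by Hadamard's inequality for the Vandermonde determinant.

For integers $K\ge2$ and $1\le d\le K$, let $Z_{d,K}$ contain the roots of all irreducible integer polynomials of degree $d$ with $M\le K$. Apply Eq. (S6) to one such polynomial or to a product of two. Distinct points of $Z_{d,K}$ are then at least $(2dK^2)^{-2d}\ge K^{-8d}$ apart.

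Consequently, at most $CK^{8d}$ of these points lie within $K^{-8d-3}$ of the unit circle. The part of the circle within that distance of $Z_{d,K}$ has measure at most $CK^{-3}$, which is summable over $d\le K$ and $K$. By the Borel-Cantelli lemma, almost every $z$ has $\mathrm{dist}(z,Z_{d,K})\ge K^{-11d}$ for all large $K$ and all $d\le K$.

For an irreducible $G$ as above, the identity

$$\frac1{G(z)}=\sum_i\frac1{G'(\alpha_i)(z-\alpha_i)}$$

now gives $|G(z)|\ge K^{-14d}$. Finally, set $K=16k$ and multiply this bound over the irreducible factors of $Q$, with multiplicity. ∎

**Proof of Theorem 1:** Choose

$$\delta=J\Lambda^{\eta/2},\qquad k=\lfloor c_1\ln\Lambda/\ln\ln\Lambda\rfloor.\tag{S7}$$

For a bad cut, the first term of Eq. (S5) lies in a set $\mathcal E$ that is independent of $m$ and $\phi_x$. In case (a), $\mathcal E$ consists of at most $C^kL_y$ intervals of length $2\delta$, one for each $(P,n,\nu)$. In case (b), it consists of $16k+1$ intervals of length $2(\delta+16k\Delta_y)$, one for each $\nu$. In both cases its total length is $|\mathcal E|\le C^k\Delta\Lambda^{-\eta/2}$.

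For uniform $\phi$ and $B>0$, the probability that $B\cos\phi\in\mathcal E$ is at most $2\sqrt{|\mathcal E|/B}$. Indeed, the event $|\sin\phi|<u$ has probability at most $u$, its complement contributes at most $|\mathcal E|/(Bu)$, and we may take $u=\sqrt{|\mathcal E|/B}$.

Set $B=\Delta|Q(z)|$ and sum over $Q$. By Lemma 2, the cut $m$ can be bad only if $\phi_x+2\pi\beta_xm$ lies in a fixed union of at most $C^k\Lambda$ arcs, of relative measure at most

$$C^k(16k)^{14k}\Lambda^{-\eta/4}\le\Lambda^{-\eta/5}.$$

The last step holds for small $c_1$ and large $\Lambda$.

The phase average of $b$ is thus at most $\Lambda^{-\eta/5}$. Markov's inequality gives $b\le\Lambda^{-\eta/10}$ outside the stated exceptional set. An irrational rotation equidistributes uniformly over arcs, so the same bound holds for every $\phi_x$ when $L_x$ is large enough.

Finally, $\theta\le\Lambda^{-\eta/3}$ for large $\Lambda$. Equation (S4) then gives Eq. (3) for $|t|\le\tau\Lambda^{\eta k/4}$, a time of the form (2). ∎

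If $z$ is only assumed transcendental, $\min_{Q\in\mathcal Q_k}|Q(z)|$ is still positive for each fixed $k$. The same proof then gives the lifetime $\tau\Lambda^{\eta k/4}$ for every fixed $k$ and all sufficiently large $\Lambda$.

**Resonances in a Single Cell:** Theorem 2 requires a count without exceptional phases. We obtain it by a determinant argument in the spirit of Ref. [17].

**Lemma 3.** *For almost all $(\beta_x,\beta_y)$ there is an $\ell_0$ with the following property. For all $\ell\ge\ell_0$, all complex $a\ne0$ and $a'$, and all real $h$, the solutions $(m,n)\in\{1,\dots,\ell\}^2$ of*

$$|\mathrm{Re}(az^m)+\mathrm{Re}(a'v^n)+h|\le|a|\,\ell^{-240}$$

*involve at most eight values of $m$.*

*Proof.* For almost all $z,v$ and large $\ell$, both $|z^j-1|$ and $|v^j-1|$ are at least $\ell^{-2}$ for $1\le j\le\ell$. For three distinct $m_i$, the determinant with rows $(z^{m_i},z^{-m_i},1)$ then has modulus $\prod_{i<j}|z^{m_i}-z^{m_j}|\ge\ell^{-6}$. The same holds for $v$.

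For five points with distinct $m_i$ and distinct $n_i$, let $\Theta$ be the determinant with rows

$$(z^{m_i},\,z^{-m_i},\,v^{n_i},\,v^{-n_i},\,1).$$

At fixed $v$, it is a Laurent polynomial in $z$ with between 2 and 20 terms. Its highest power is $z^{\max m_i-\min m_i}$. Up to a sign, the coefficient of this power is the $3\times3$ determinant in $v$ of the other three points, so its modulus is at least $\ell^{-6}$.

Lawton's inequality [18] states that a monic polynomial with $p\ge2$ nonzero terms has modulus at most $y$ on a subset of the unit circle of measure at most $C_py^{1/(p-1)}$, whatever its degree. Hence $|\Theta|\le\ell^{-234}$ on a set of $z$ of measure at most $C\ell^{-12}$. There are at most $\ell^{10}$ choices of points. By Borel-Cantelli and Fubini, almost all $(z,v)$ have $|\Theta|>\ell^{-234}$ for every choice and all large $\ell$.

Now suppose that nine solutions have distinct $m$. Either three of them share a value of $n$, or five have distinct $n$. In the first case, apply Cramer's rule to the unknowns $(a/2,\ \bar a/2,\ \mathrm{Re}(a'v^n)+h)$. In the second, apply it to $(a/2,\ \bar a/2,\ a'/2,\ \bar a'/2,\ h)$. Both cases give

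$$|a|/2\le120\,\ell^{234}\,|a|\,\ell^{-240},$$

which is false for $\ell\ge3$. ∎

From now on, $z$ and $v$ are transcendental and satisfy Lemmas 2 and 3, also with their roles exchanged. Let $\sigma_k$ be the minimum of $|Q(z)|$ and $|Q(v)|$ over $\mathcal Q_k$.

Consider an isolated cell of the isotropic plane with $\ell\ge\ell_0$ and $\delta\le\Delta\sigma_k\ell^{-240}$. Apply Lemma 3 to Eq. (S5) for each $(Q,P,\nu)$. The cell then has at most

$$K_k=8(16k+1)\,|\mathcal Q_k|\,(|\mathcal Q_k|+1)\le C^k\tag{S8}$$

bad cuts in each direction, regardless of its position, the phases and $U$.

## Dynamics of the Isotropic Plane

**Decoupling of the Cells:** Let $H_{\rm dec}$ be Eq. (1) without the bonds between cells.

**Lemma 4.** *Let $\Lambda$ be large, $40\le k\le\ln\Lambda$, $\sigma_k\ge\Lambda^{-1/20}$, $\ell_0\le\ell\le\Lambda^{1/1000}$ and $w>K_k+2k$. For any state with empty lanes and $|t|\le\tau\Lambda^{k/20}$, the values of $\langle\hat n_{\mathbf r}(t)\rangle$ under $H$ and $H_{\rm dec}$ differ by at most $1/\Lambda$.*

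*Proof.* Take $\delta=J\Lambda^{2/3}$. Then $\theta\le\Lambda^{-1/2}$, and Eq. (S8) applies.

We first evolve with $H_{\rm dec}$ and apply Lemma 1 to one cell, with columns $1,\dots,\ell$. Among the $w-2k>K_k$ cuts with $\ell-w+k\le m\le\ell-k-1$, at least one is good. Fix such an $m$.

Initially there are no atoms within distance $k$ of any site to the right of this cut. Equation (S2) therefore gives $\langle\widetilde N_{>m}(0)\rangle\le\ell^2\theta^k$, and Eq. (S3) bounds the later growth.

For a site $\mathbf r$ in column $\ell$, put $Y=\hat n_{\mathbf r}+\sum_{j\le k}\hat n^+_{\mathbf r,j}$. This operator is Hermitian, has norm at most 3, and annihilates the kernel of $\hat N_{>m}$. Thus $Y\le3\hat N_{>m}$, and Eq. (S2) gives $\hat n_{\mathbf r}\le3\widetilde N_{>m}+\theta^k$. The same argument applies to all four sides. Every edge site of every cell therefore obeys

$$\langle\hat n_{\mathbf r}(t)\rangle_{\rm dec}\le C\ell^2k^2\theta^k(1+\delta|t|).$$

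The difference $H-H_{\rm dec}$ consists of hops between edge sites, and $\|\hat c^\dagger_{\mathbf r'\sigma}\hat c_{\mathbf r\sigma}\psi\|^2\le\langle\psi|\hat n_{\mathbf r}|\psi\rangle$. On a union of cells of volume $V'$, Duhamel's formula gives, for pure states with empty lanes,

$$\big\|(e^{-iHt}-e^{-iH_{\rm dec}t})\psi\big\|\le CJ|t|\,V'\,\ell k\,\theta^{k/2}(1+\delta|t|)^{1/2}.\tag{S9}$$

The resulting bound on expectation values extends to mixed states by convexity.

To remove the volume factor, we use the fermionic Lieb-Robinson bound [19] in the interaction picture of the on-site Hamiltonian $H_0$. Deleting bonds farther than $R$ from $\mathbf r$ changes $\hat n_{\mathbf r}(t)$ by at most $Ce^{CJ|t|-R}$ in norm, with absolute constants. Choose $R=CJ|t|+\Lambda$ and keep only the cells within distance $R$. Then $V'\le C\Lambda^{k/10}$, and the right side of Eq. (S9) is at most

$$C\ell k\,\Lambda^{1/3-3k/40}\le\Lambda^{-2}.$$

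Together with the truncation error $Ce^{-\Lambda}$, this proves the claim. ∎

**Proof of Theorem 2:** Take $k$ as in Eq. (S7). For small $c_1$, Lemma 2 gives $\sigma_k\ge\Lambda^{-1/20}$. Since $K_k=\Lambda^{o(1)}$, we also have $w>K_k+2k$. By Lemma 4 we may replace $H$ by $H_{\rm dec}$ up to the time $\tau\Lambda^{k/20}$, which has the form (2), with an error $1/\Lambda$ per site.

The Hamiltonian $H_{\rm dec}$ conserves the atom number of each cell, which proves the second claim. Within each cell, Eq. (S4) applies with $\delta=J\Lambda^{2/3}$ and $b\le K_k/\ell\le\ell^{-1/2}$. Summing over cells gives Eq. (4). ∎

**Proof of Theorem 3:** We use a second tiling whose size does not depend on $\Lambda$. Set $w'=K_{160}+321$, and let $\ell'$ be a fixed multiple of four with $\ell'\ge\max(\ell_0,2w'+8)$.

In each $\ell'\times\ell'$ cell, place one spin singlet on the sites $(m_0,n_0)$ and $(m_0+2,n_0+1)$. These sites lie outside the outer $w'$ layers, with $m_0$ divisible by four and $n_0$ even. Remove the pairs that touch the lanes of Theorem 2, and take $L_x,L_y$ to be multiples of $\ell\ell'$. For large $\Lambda$, the density is at least $1/\ell'^2$, and $\mathcal I(0)=\mathcal I'(0)=1$.

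Lemma 4 with $k=160$ decouples the small cells up to the time $\tau\Lambda^8$. This exceeds $s\Lambda^6/|U|$ for large $\Lambda$, so it remains to solve the two-atom problem in one cell.

Shift $(m_0,n_0)$ to the origin, and let $\phi,\phi'$ be the local phases. Because $z$ and $v$ are transcendental, for almost all phases the sums $f_m+f_{m'}+g_n+g_{n'}$ coincide only when the unordered pairs $\{m,m'\}$ and $\{n,n'\}$ do. Fix such phases. The error terms below may depend on them and on $U/J$.

The one-particle Hamiltonian separates into two chains. Let $u_j$ and $\chi_j$ be their real normalized eigenvectors that concentrate on site $j$ as $\Lambda\to\infty$. Nondegenerate perturbation theory gives

$$u_j(j\pm p)=\Lambda^{-p}\prod_{i=1}^p\frac1{f_{j\pm i}-f_j}\,\big[1+O(1/\Lambda)\big],\tag{S10}$$

and likewise for $\chi_j$ with $g$ in place of $f$. Consider the two orbital wave functions

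$$\psi_\pm=\tfrac12\,(u_0\otimes u_2\pm u_2\otimes u_0)\,(\chi_0\otimes\chi_1\pm\chi_1\otimes\chi_0).$$

Both are symmetric under exchange of the atoms and so belong to the singlet sector. At $U=0$ they have exactly the same energy, separated from all other singlet levels by a gap of order $\Delta$. Up to $O(1/\Lambda)$, the initial state is $(\psi_++\psi_-)/\sqrt2$. The combination $(\psi_+-\psi_-)/\sqrt2$ occupies the other diagonal, $(0,1)$ and $(2,0)$.

The interaction is $U\Pi$, where $\Pi$ projects on double occupancy. Since $\Pi\psi_-=0$, the state $\psi_-$ remains an exact eigenstate with unchanged energy. For $\psi_+$, Eq. (S10) gives

$$\|\Pi\psi_+\|^2=4\sum_mu_0(m)^2u_2(m)^2\sum_n\chi_0(n)^2\chi_1(n)^2=\Lambda^{-6}\,\Omega\,\big[1+O(1/\Lambda)\big].$$

The leading terms come from $m=0,1,2$ and $n=0,1$.

On the complement of $\psi_-$, the level of $\psi_+$ is simple. Its perturbed eigenvector is $\psi_++\xi$, with $\xi\perp\psi_+$ and $\|\xi\|=O(|U|\,\|\Pi\psi_+\|/\Delta)$. The energy shift is therefore

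$$U\langle\psi_+|\Pi|\psi_++\xi\rangle=U\Lambda^{-6}\,\Omega\,\big[1+O(1/\Lambda)\big].$$

At $t=s\Lambda^6/|U|$, the two diagonals thus have limiting probabilities $\cos^2(s\Omega/2)$ and $\sin^2(s\Omega/2)$. They carry $\mathcal I'=+1$ and $\mathcal I'=-1$, so the contribution of the pair tends to $\cos(s\Omega)$.

At fixed $\Lambda$, the occupied cells form a periodic pattern, and their phases equidistribute on the torus as $L_x,L_y\to\infty$. The contribution of a cell is continuous in the phases and bounded by one, so the average over cells becomes a phase integral. Dominated convergence as $\Lambda\to\infty$ gives Eq. (6).

Finally, at fixed $\phi$, the frequency $\Omega$ is a positive multiple of $1/\sin^2(\phi'+\pi\beta_y)$. Its distribution is therefore absolutely continuous, and $\Phi(s)\to0$ by the Riemann-Lebesgue lemma. ∎

**Proof of the Proposition:** For even $m,n<L$, let $d_m$ be the potential step from column $m$ to $m+1$, and $d'_n$ the step from row $n$ to $n+1$. These are sinusoids of amplitudes $2\Delta|\sin\pi\beta_x|$ and $2\Delta|\sin\pi\beta_y|$.

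Divide the common range of $d_m$ and $-d'_n$ into bins of width $J$. There are at least $c\Lambda$ full bins, and each corresponds to an arc of phases of length at least $c/\Lambda$. For almost every rotation and every $\epsilon>0$, the number of visits to any arc in $L$ steps differs from its mean by $O(L^\epsilon)$ [20]. Since $L\ge\Lambda^{1+\eta}$, each bin contains at least $cL/\Lambda$ values of each kind. We can thus form at least $cL$ pairs $(m,n)$, with no column or row repeated, such that $|d_m+d'_n|\le J$.

Fill the even columns with spin-up atoms and the even rows with spin-down atoms. For each pair, take $j=\lfloor L/3\rfloor$ consecutive rungs of the spin-up ladder on columns $m,m+1$, and $j$ rungs of the spin-down ladder on rows $n,n+1$. Both sequences start at the plaquette where the ladders cross and run toward the farther boundary.

Each rung holds one atom and forms a pseudospin. Call it up when a spin-up atom is in column $m$, or when a spin-down atom is in row $n+1$. Joined at the plaquette, the rungs form a chain of $2j$ pseudospins, initially up on one half and down on the other. Different pairs use disjoint modes.

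The level splittings on the two halves are $-d_m$ and $d'_n$. Let $T$ contain an on-site potential, at most $J$ in size, that makes them equal. Let it also contain flip-flop couplings $J\sqrt{i(2j-i)}/(2j)$ between pseudospins $i$ and $i+1$. Each term lies within one plaquette, and $T$ is admissible.

This is the mirror-inverting chain of Ref. [21] in a uniform field. After a Jordan-Wigner transformation, its hopping matrix is $(J/j)S^x$ for spin $j-\frac12$. Every configuration is therefore reflected at $t=\pi j\tau\le2L\tau$. At that time all $j$ spin-up atoms of each chain have moved to an odd column, while the spin-down atoms have kept their columns. The imbalance has dropped by at least $2j\cdot cL/\mathcal N$, which is bounded below by a positive constant. ∎
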